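\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dist}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}

\title[Sums of two squares on nondegenerate manifolds]{Metric Diophantine approximation with sums of two squares on nondegenerate manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

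\begin{document}
\begin{abstract}
Let $\mathcal M$ be a smooth nondegenerate submanifold of $\RR^n$, where $n\ge2$. We show that almost every $y\in\mathcal M$ satisfies
\[
\liminf q^{1/n}\dist{qy}=0
\]
as $q$ runs through the sums of two squares. For denominators with at most three prime factors we obtain every exponent below $1/n$. The exponent $1/n$ is best possible. Both results allow an inhomogeneous shift and have analogues for Hausdorff dimension. The main step shows that the denominators of the rational points near a typical short arc have level of distribution greater than $1/2$. Primal and dual first moments then bound the clustering of these points, and a truncated second moment completes the proof.
\end{abstract}
\maketitle

\section{Introduction}

Let $U\subset\RR^d$ be open. A smooth map $f:U\to\RR^n$ is \emph{nondegenerate at $x$} if its partial derivatives of positive order at $x$ span $\RR^n$. It is \emph{nondegenerate} if this holds for almost every $x$. Kleinbock and Margulis \cite{KM} proved that Dirichlet's exponent $1/n$ is then optimal at $f(x)$ for almost every $x$. Khintchine's theorem was extended to such maps by Beresnevich \cite{B12}, Beresnevich and Yang \cite{BY}, and Beresnevich and Datta \cite{BD}.

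We ask whether Dirichlet's exponent survives when the denominator is confined to an arithmetic set of density zero. For Lebesgue measure on $\RR^n$ with $n\ge2$, a theorem of Gallagher \cite{G} answers this. The theorems for manifolds cited above do not, because they require a monotonic approximation function. Counting one denominator at a time is also problematic. For the moment curve in large dimension, the expected count with denominator $q$ can fail once the error drops below about $q^{-4/n^2}$ \cite{CST}.

Earlier work on restricted denominators has concentrated on special curves, with numerators restricted as well. Harman and Jones \cite{HJ} obtained the exponent $1/6$ with three primes on planar power curves. Jiang \cite{J2} reached every exponent below $1/2$ on these curves with two primes. Lines are studied in \cite{BG15,BG17,J1}. For a single irrational number and sums of two squares, see Baier and Rahaman \cite{BR}.

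We answer the question for sums of two squares on all smooth nondegenerate manifolds. Let $\BB$ be the set of positive sums of two squares, and let $\PP_3$ be the set of positive integers with at most three prime factors, counted with multiplicity. In the following theorems $n\ge2$, the map $f:U\to\RR^n$ is $C^\infty$ and nondegenerate, and $\theta\in\RR^n$ is fixed.

\begin{theorem}\label{thm:squares}
For almost every $x\in U$ and every $\varepsilon>0$, there are infinitely many $q\in\BB$ with
\[
\dist{qf(x)-\theta}<\varepsilon q^{-1/n}.
\]
\end{theorem}

\begin{theorem}\label{thm:almost}
For almost every $x\in U$ and every $\varepsilon>0$, there are infinitely many $q\in\PP_3$ with
\[
\dist{qf(x)-\theta}<q^{-1/n+\varepsilon}.
\]
\end{theorem}

\begin{theorem}\label{thm:dim}
Let $\mathcal Q$ be $\BB$ or $\PP_3$, and let $1/n\le\tau<2/(2n-1)$. Then
\[
\dim_H\{x\in U:\dist{qf(x)-\theta}<q^{-\tau}\text{ for infinitely many }q\in\mathcal Q\}
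\ge\frac{n+1}{\tau+1}-(n-d).
\]
\end{theorem}

The exponent $1/n$ cannot be increased, even for unrestricted $q$ \cite{KM,BV10}. When $\theta=0$, the upper bounds for unrestricted denominators give equality in Theorem~\ref{thm:dim} for planar curves with nonvanishing curvature \cite{BDV}. They also give equality for everywhere nondegenerate manifolds, locally, when $\tau$ is close to $1/n$ \cite{BY}.

Two further questions are not settled here. Our sieve uses only divisibility information, so it cannot produce prime denominators. Nor do we obtain the exact Khintchine criterion for $\BB$, which should be the divergence of $\sum\psi(q)^n(\log q)^{-1/2}$.

After reducing to curves, we count lattice points in boxes tangent to the curve, outside an exceptional set controlled by Bernik, Kleinbock and Margulis \cite{BKM}. This setting comes from \cite{B12,BY}. At Dirichlet's exponent, a box contains about $Q^{1/2+1/(2n)}$ points with denominator of size $Q$. Proposition~\ref{prop:level} shows that their denominators are well distributed to moduli almost as large as this number. Its proof adapts Daniel's device \cite{D} of charging lattice errors to short vectors and applying the divisor bound. The resulting level exceeds $Q^{1/2}$ in every dimension, as the half-dimensional sieve requires.

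A sieve upper bound on short intervals then gives Theorems~\ref{thm:almost} and~\ref{thm:dim}. The combination of a local lower bound, a sieve upper bound and a density argument is the metric strategy of \cite{HJ,BG15,J1}. Theorem~\ref{thm:squares} involves intervals too short to be sifted. For these we use Proposition~\ref{prop:cluster}, which says that a proportion $O(1/K)$ of the points lie in clusters of size greater than $K$. This is just enough for a set of density $(\log Q)^{-1/2}$.

Throughout, $N=n+1$. For a vector $y$, we write $|y|$ for the maximum norm and $\dist y$ for the distance to the integer lattice. For a set $E\subset\RR$, its Lebesgue measure is $|E|$. A dyadic number is an integer power of two, and dyadic intervals are half-open.

\section{The geometric and sieve inputs and the counting scale}

We first reduce to curves, by a variant of the fibering lemma in \cite{B15}.

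\begin{lemma}\label{lem:reduction}
It suffices to prove the three theorems for $d=1$ and $f(x)=(x,f_2(x),\dots,f_n(x))$, on all sufficiently short dyadic intervals near a point of nondegeneracy.
\end{lemma}

\begin{proof}
Suppose that the partial derivatives of orders $1,\dots,l$ at $x_0$ span $\RR^n$. Put
\[
e_i=(l+1)^d+(l+1)^{i-1},\qquad \gamma(t)=(t^{e_1},\dots,t^{e_d}).
\]
For multi-indices $\mu$ of order at most $l$, the numbers $e\cdot\mu$ are distinct and less than $(l+1)^{d+1}$. For all other $\mu$ they exceed $(l+1)^{d+1}$. Hence each $\partial^\mu f(x_0)/\mu!$ of order at most $l$ is a Taylor coefficient of $f(x_0+\gamma(t))$. By continuity, there are a ball $B$ about $x_0$ and an open interval $T$ about $0$ such that $t\mapsto f(x+\gamma(t))$ is nondegenerate throughout $T$ for every $x\in B$.

Let $W\subset U$ be the Borel set occurring in one of the theorems, and put
\[
\widetilde W=\{(x,t)\in B\times T:x+\gamma(t)\in W\}.
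\]
If each fibre over $B$ has full measure, then by Fubini's theorem $W$ has full measure in $B+\gamma(t)$ for almost every $t$. For small $t$ this ball is a neighborhood of $x_0$. If each fibre has dimension at least $s$, Marstrand's slicing lemma gives $\dim_H\widetilde W\ge d+s$. The bi-Lipschitz map $(x,t)\mapsto(x+\gamma(t),t)$ sends $\widetilde W$ into $W\times T$, so $\dim_HW\ge d-1+s$; see \cite[Chapter~7]{F} for both facts. Thus all three theorems follow from the case of an everywhere nondegenerate curve.

The derivative of such a curve has isolated zeros. Near any other point we permute the coordinates and use the first one as the parameter.
\end{proof}

The geometric input is the following case of \cite[Theorem~1.4]{BKM}.

\begin{lemma}[Bernik--Kleinbock--Margulis]\label{lem:BKM}
Let $f$ be a smooth curve in $\RR^n$, and let $I_0$ be an interval in a sufficiently small neighborhood of a point of nondegeneracy. There is $\alpha_0>0$ with the following property. If $0<\Delta\le1$, $K>0$, $T\ge1$ and $\Delta KT^{n-1}\le1$, then the set of $x\in I_0$ for which
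\[
\dist{h\cdot f(x)}<\Delta,\qquad |h\cdot f'(x)|<K,\qquad 0<|h|<T
\]
has a solution $h\in\ZZ^n$ has measure $\ll\max\{\Delta,(\Delta KT^{n-1})^{1/N}\}^{\alpha_0}$.
\end{lemma}

From now on $f$ has the form in Lemma~\ref{lem:reduction}, and $I_0$ is a dyadic interval on which Lemma~\ref{lem:BKM} holds and $f',f''$ are bounded.

Let $\cK\subset\RR^N$ be a parallelepiped centered at the origin, and let $\lambda_1\le\dots\le\lambda_N$ be its successive minima for a lattice $\Lambda$. Let $\lambda_1^*$ be the first minimum of the polar body for the dual lattice. We use the standard estimates
\begin{equation}\label{eq:geometry}
\prod_{i=1}^N\lambda_i\asymp\frac{\det\Lambda}{\vol\cK},\qquad
\#(\Lambda\cap t\cK)\asymp\prod_{i=1}^N\max\{1,t/\lambda_i\},\qquad
1\le\lambda_1^*\lambda_N\le N!,
\end{equation}
with constants depending only on $N$; see \cite[Chapter~VIII]{C} and \cite[\S3.5]{TV}. In particular, $\#(\Lambda\cap t\cK)\asymp t^N\vol\cK/\det\Lambda$ when $t\ge\lambda_N$.

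For $x\in I_0$ and $v=(q,y)\in\RR\times\RR^n$, set
\[
\ell_1(x,v)=y_1-qx,\qquad
\ell_i(x,v)=y_i-qf_i(x)-f_i'(x)(y_1-qx)\quad(2\le i\le n).
\]
The tangent box
\[
\cK(x;P,w,\delta)=\{v:|q|\le P,\ |\ell_1(x,v)|\le w,\ |\ell_i(x,v)|\le\delta\ (2\le i\le n)\}
\]
has volume $2^NPw\delta^{n-1}$. Its minima for $\ZZ^N$ are written $\lambda_i(x;P,w,\delta)$. Its polar body is the unit ball of the norm
\begin{equation}\label{eq:polar}
(h_0,h)\longmapsto P|h_0+h\cdot f(x)|+w|h\cdot f'(x)|+\delta\sum_{i=2}^n|h_i|.
\end{equation}

\begin{lemma}\label{lem:minima}
There is $\alpha\in(0,1]$ with the following property. Let $P,X\ge1$ and $0<\delta\le w$, and suppose that $Y=Pw\delta^{n-1}\le P^N$. Outside a subset of $I_0$ of measure $O(X^{-\alpha})$,
\[
X^{-1}Y^{-1/N}\le\lambda_1(x;P,w,\delta)\le\lambda_N(x;P,w,\delta)\le XY^{-1/N}.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Suppose that the last inequality fails. By \eqref{eq:geometry}, some nonzero $(h_0,h)\in\ZZ^N$ has norm \eqref{eq:polar} less than $R=N!\,Y^{1/N}/X$. Since $R/P\le N!/X<1$, we have $h\ne0$. Since $f_1'=1$ and $w\ge\delta$, we have $|h|<CR/\delta$ for a constant $C$. Apply Lemma~\ref{lem:BKM} with
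\[
\Delta=R/P,\qquad K=R/w,\qquad T=CR/\delta>1.
\]
Here $\Delta\ll X^{-1}$ and $\Delta KT^{n-1}\ll X^{-N}$, so these $x$ have measure $O(X^{-\alpha_0})$.

If the first inequality fails, then $\lambda_1\lambda_N^n\gg Y^{-1}$ gives $\lambda_N\gg X^{1/n}Y^{-1/N}$, and the previous case applies.
\end{proof}

The arithmetic input is the Rosser--Iwaniec sieve in dimensions $\kappa=1/2$ and $\kappa=1$. In both cases the sifting limit is $2\kappa$; see \cite{I76,I80} and \cite[Theorem~11.13]{FI}. Let $\mathcal P_{1/2}$ consist of the primes congruent to $3$ modulo $4$, and let $\mathcal P_1$ consist of all odd primes.

\begin{lemma}[Rosser--Iwaniec]\label{lem:sieve}
Let $\kappa\in\{1/2,1\}$ and $X>0$. Consider a finite sequence of positive integers in which, for each odd $m$, exactly $X/m+R_m$ terms are divisible by $m$. Let $S(z)$ count the terms with no prime factor $p\in\mathcal P_\kappa$ below $z$. For $z\ge2$,
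\[
S(z)\ll\frac X{(\log z)^\kappa}+\sum_{\substack{m\le z\\ m\ \mathrm{odd}}}|R_m|.
\]
For each $s>2\kappa$ there is $c_s>0$ such that, for $z$ sufficiently large in terms of $s$,
\[
S(z)\ge\frac{c_sX}{(\log z)^\kappa}-\sum_{\substack{m\le z^s\\ m\ \mathrm{odd}}}|R_m|.
\]
\end{lemma}

We now fix
\[
\kappa\in\{1/2,1\},\qquad 0<c\le1,\qquad \frac1{2n-1}<\tau<\frac2{2n-1}.
\]
This range of $\tau$ contains $1/n$. The scale $Q$ runs through the large powers of two. Set
\[
\delta=cQ^{-\tau},\qquad \nu=Q^2\delta^{n-1},\qquad V=\nu\rho,
\]
where $\rho$ is the largest dyadic number not exceeding $(\delta/Q)^{1/2}$. Then
\[
V\asymp Q^\sigma,\qquad \sigma=\frac32-\Bigl(n-\frac12\Bigr)\tau\in\Bigl(\frac12,1\Bigr).
\]
Fix $\beta\in(1/2,\sigma)$ and put $\eta=(\sigma-\beta)/(4N)$. For large $Q$ we have $Q^{2\eta}\le V^{1/(2N)}$.

The letter $I$ always denotes a dyadic subinterval of $I_0$. Implied constants may depend on $f$, $I_0$ and the fixed parameters, but never on $I$ or $Q$. How large $Q$ must be is allowed to depend on $I$.

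\section{Local lower bounds from a level beyond one half}

In this section we construct a family of rational points near the curve and sift their denominators. Lemma~\ref{lem:discrepancy} bounds the error in a lattice count by the number of short lattice vectors. Proposition~\ref{prop:level} sums these errors over the moduli, and Proposition~\ref{prop:lower} is the resulting lower bound.

\begin{lemma}\label{lem:discrepancy}
Let $\cK\subset\RR^N$ be a parallelepiped centered at the origin, and let $\cC\subset\cK$ be convex. For every lattice $\Lambda$, every $v_0\in\RR^N$ and every $L\ge1$,
\[
\left|\#\bigl((v_0+\Lambda)\cap\cC\bigr)-\frac{\vol\cC}{\det\Lambda}\right|
\ll_N L^n\,\#(\Lambda\cap L^{-1}\cK).
\]
\end{lemma}

\begin{proof}
By a linear change of variables we may take $\cK=[-1,1]^N$. Put
\[
\Pi=\prod_{i=1}^n\max\{1,1/\lambda_i\},
\]
omitting the last minimum. We claim that the left side is $O(\Pi)$.

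If $\lambda_N\le1$, then $\Lambda$ has a fundamental parallelepiped of diameter $O(\lambda_N)$. The $O(\lambda_N)$-neighborhood of the boundary of $\cC$ has volume $O(\lambda_N)$ by convexity. The error is therefore $O(\lambda_N/\det\Lambda)=O(\Pi)$. If $\lambda_N>1$, the count is at most $\#(\Lambda\cap2\cK)$. Both this number and $\vol\cK/\det\Lambda$ are $O(\Pi)$ by \eqref{eq:geometry}.

Finally, $\max\{1,1/\lambda_i\}\le L\max\{1,1/(L\lambda_i)\}$, so \eqref{eq:geometry} gives $\Pi\ll L^n\#(\Lambda\cap L^{-1}\cK)$.
\end{proof}

Call a dyadic interval $J\subset I_0$ of length $\rho$ \emph{good} if it contains a point $x_J$ with
\begin{equation}\label{eq:good}
\lambda_N(x_J;Q,Q\rho,\delta)\le V^{-1/(2N)},\qquad
\lambda_N(x_J;Q^{1+\eta}/V,Q\rho,\delta)\le1.
\end{equation}
We fix one such point in each good interval. The two boxes correspond to $Y=V$ and $Y=Q^\eta$ in Lemma~\ref{lem:minima}. Hence the intervals that are not good have total length
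\begin{equation}\label{eq:bad}
O(Q^{-\eta_1}),\qquad \eta_1=\alpha\eta/N.
\end{equation}

For a subinterval $E$ of a good interval $J$, define
\[
\cC(E)=\{v=(q,y):Q<q\le2Q,\ y_1/q\in E,\ |\ell_i(x_J,v)|\le\delta\ (2\le i\le n)\}.
\]
This set is convex and has volume $4a_n\nu|E|$, where $a_n=3\cdot2^{n-4}$. Let $\cA$ be the set of vectors
\[
v=(q,a+\theta),\qquad q\equiv1\pmod4,\qquad a\in\ZZ^n,
\]
that lie in $\cC(J)$ for some good $J$. We call $\xi(v)=(a_1+\theta_1)/q$ the \emph{center} of $v$. For any $E\subset I_0$, let $\cA(E)$ consist of the vectors in $\cA$ with center in $E$.

Suppose that $E\subset J$, that $x\in J$, and that $v=(q,y)\in\cC(E)$. With $\xi=y_1/q$, Taylor's formula and $Q\rho^2\le\delta$ give
\[
\ell_i(x,v)=y_i-qf_i(\xi)+O(\delta)\qquad(2\le i\le n).
\]
Taking $x=x_J$ shows that $|y-qf(\xi)|\ll\delta$. Consequently
\begin{equation}\label{eq:approx}
\dist{qf(x)-\theta}\le C_0\bigl(\delta+Q|x-\xi(v)|\bigr)\qquad(v\in\cA,\ x\in I_0),
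\end{equation}
and
\begin{equation}\label{eq:contain}
\cC(E)\subset C_0\,\cK(x;Q,Q|E|,\delta)\qquad(x\in E\subset J).
\end{equation}
Here $C_0\ge1$ depends only on $f$ and $I_0$. In particular, it does not depend on $c$.

For odd $m$ and $E\subset J$, write
\[
\#\{v\in\cA(E):m\mid q\}=\frac{a_n\nu|E|}m+R_m(E).
\]
The vectors being counted are the points of $\cC(E)$ in a translate of $4m\ZZ\times\ZZ^n$. By Lemma~\ref{lem:discrepancy} and \eqref{eq:contain}, for all $x\in E$ and $L\ge1$,
\begin{equation}\label{eq:remainder}
R_m(E)\ll L^n\,\#\{(q,a)\in\ZZ^N\cap L^{-1}\cK(x;Q,Q|E|,\delta):m\mid q\}.
\end{equation}

\begin{proposition}\label{prop:level}
For every good interval $J$,
\[
\sum_{\substack{m\le Q^\beta\\ m\ \mathrm{odd}}}|R_m(J)|\ll VQ^{-\eta}.
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:remainder} with $x=x_J$ and $L=Q^{2\eta}$, and sum over $m$ first. The vectors with $q=0$ lie in the second box of \eqref{eq:good}, which contains $O(Q^\eta)$ integer points. Each is counted at most $Q^\beta$ times.

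Since $L\le V^{1/(2N)}$, the first condition in \eqref{eq:good} shows that there are $O(VL^{-N})$ vectors with $q\ne0$. By the divisor bound, each is counted $O(Q^\eta)$ times. The sum is therefore
\[
\ll L^n\bigl(Q^{\beta+\eta}+Q^\eta VL^{-N}\bigr)
=Q^{\beta+(2n+1)\eta}+VQ^{-\eta}.
\]
This suffices, because $\beta+2N\eta\le\sigma$.
\end{proof}

Let $\cS$ consist of the vectors in $\cA$ for which $q$ has no prime factor in $\mathcal P_\kappa$ below
\[
z=2Q^{1/(4\kappa)},
\]
and put $\cS(E)=\cS\cap\cA(E)$. If $\kappa=1$, every prime factor of such a $q$ exceeds $q^{1/4}$, so $q\in\PP_3$. If $\kappa=1/2$, then $z>q^{1/2}$, so $q$ has at most one prime factor congruent to $3$ modulo $4$, counted with multiplicity. Since $q\equiv1\pmod4$, it has none, and $q\in\BB$.

\begin{proposition}\label{prop:lower}
For each $I$ and all sufficiently large $Q$,
\[
\#\cS(I)\gg\frac{\nu|I|}{(\log Q)^\kappa}.
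\]
\end{proposition}

\begin{proof}
Since $\beta>1/2$, we can choose $s$ with $2\kappa<s<4\kappa\beta$. Then $z^s\le Q^\beta$ for large $Q$. Lemma~\ref{lem:sieve} and Proposition~\ref{prop:level} give $\#\cS(J)\gg\nu\rho(\log Q)^{-\kappa}$ for each good $J$. By \eqref{eq:bad}, good intervals cover at least half of $I$ once $Q$ is large.
\end{proof}

\section{Sieve upper bounds on short intervals}

Let $r$ be a dyadic number satisfying
\begin{equation}\label{eq:r}
\delta/Q\le r\le\rho,\qquad Y=\nu r\ge2.
\end{equation}
Call a dyadic interval $E\subset I_0$ of length $r$ \emph{regular} if it contains a point $x$ with
\[
\lambda_N(x;Q,Qr,\delta)\le Y^{-1/(2N)},
\]
and \emph{irregular} otherwise. Good intervals are regular for $r=\rho$. Put $\omega=\alpha/(2N)$.

\begin{proposition}\label{prop:upper}
Uniformly for $r$ satisfying \eqref{eq:r}, the following hold.
\begin{enumerate}
\item The irregular intervals have total length $O(Y^{-\omega})$.
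\item If $E$ is regular, then $\#\cA(E)\ll Y$ and $\#\cS(E)\ll Y(\log Y)^{-\kappa}$.
\item Only $O(\nu Y^{-\omega})$ vectors in $\cA$ have their center in an irregular interval.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lem:minima} with $X=Y^{1/(2N)}$.

For the second, we may assume that $E$ lies in a good interval, since otherwise $\cA(E)$ is empty. Apply \eqref{eq:remainder} at a point that makes $E$ regular, with $L=Y^{1/(2N)}$, and drop the condition $m\mid q$. For every odd $m$ this gives
\begin{equation}\label{eq:short}
R_m(E)\ll L^nYL^{-N}=Y^{1-1/(2N)}.
\end{equation}
The case $m=1$ bounds $\#\cA(E)$, and also gives the bound for $\#\cS(E)$ when $Y$ is bounded. For large $Y$, use the upper bound in Lemma~\ref{lem:sieve} with sifting parameter $Y^{1/(4N)}$, which is smaller than $z$. The remainders contribute $O(Y^{1-1/(4N)})$.

For the third assertion, let $G$ be the union of the good intervals, and let $G'$ be the union of the regular intervals of length $r$ inside $G$. Sum \eqref{eq:short} with $m=1$ at the lengths $\rho$ and $r$. Since $V\ge Y$, we obtain
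\[
\#\cA=a_n\nu|G|+O(\nu Y^{-1/(2N)}),\qquad
\#\cA(G')=a_n\nu|G'|+O(\nu Y^{-1/(2N)}).
\]
Subtract these formulas and use the first assertion.
\end{proof}

\section{Two first moments and a bound for clusters}

In this section $\tau=1/n$, so that $Q\delta^n=c^n\asymp1$. Let
\[
M(x)=\#\bigl(\ZZ^N\cap\cK(x;Q,\delta,\delta)\bigr).
\]
If $M(x)$ is large, there is a short vector either in the lattice or in its dual. We bound the measure of each event by the corresponding volume.

\begin{lemma}\label{lem:tail}
For each $I$, all sufficiently large $Q$ and all $K>0$,
\[
|\{x\in I:M(x)>K\}|\ll|I|K^{-2}+Q^{-\eta_1}.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Let $\lambda_i$ and $\lambda_1^*$ refer to $\cK(x;Q,\delta,\delta)$. This box has volume $\asymp1$, so \eqref{eq:geometry} gives
\[
M(x)\asymp\prod_{\lambda_i<1}\lambda_i^{-1}\asymp\prod_{\lambda_i>1}\lambda_i.
\]
One of these products has at most $N/2$ factors. Thus $M(x)>K$ implies $\min\{\lambda_1,\lambda_1^*\}\ll K^{-2/N}$. It remains to show, for $0<\lambda\le1$, that each of the events $\lambda_1\le\lambda$ and $\lambda_1^*\le\lambda$ has measure
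\begin{equation}\label{eq:onepoint}
\ll\lambda^N|I|+Q^{-\eta_1}
\end{equation}
in $I$.

Suppose first that $v=(q,a)$ is a nonzero integer vector in $\lambda\cK(x;Q,\delta,\delta)$. If $|q|\le Q^{1-\eta}$, then $\lambda_1(x;Q^{1-\eta},\delta,\delta)\le1$. By Lemma~\ref{lem:minima}, such $x$ have measure $O(Q^{-\eta_1})$. In view of \eqref{eq:bad}, we may therefore assume that $x$ lies in a good interval $J$ and that
\[
uQ/2<|q|\le uQ,\qquad u=2^{-k}\lambda\ge Q^{-\eta},
\]
for some integer $k\ge0$. Changing the base point gives
\begin{align*}
\ell_1(x_J,v)&=\ell_1(x,v)+q(x-x_J)\ll\lambda\delta+uQ\rho\ll uQ\rho,\\
\ell_i(x_J,v)&=\ell_i(x,v)+O\bigl(\rho|\ell_1(x,v)|+|q|\rho^2\bigr)\ll\lambda\delta\qquad(i\ge2).
\end{align*}
Hence $v$ lies in a bounded dilate of $\cK(x_J;uQ,uQ\rho,\lambda\delta)$. This box contains $u\cK(x_J;Q,Q\rho,\delta)$, so its last minimum is at most $1$ by \eqref{eq:good}. For given $J$ and $u$ there are thus $O(u^2\lambda^{n-1}V)$ choices of $v$. For each of them, the inequality $|a_1-qx|\le\lambda\delta$ confines $x$ to an interval of length $O(\lambda\delta/(uQ))$. The total measure is
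\[
\ll u\lambda^nV\delta/Q\ll u\lambda^n\rho.
\]
Summing over $k$ and over $J\subset I$ proves \eqref{eq:onepoint} for $\lambda_1$.

Now suppose that $\lambda_1^*\le\lambda$. By \eqref{eq:polar}, there is $h\in\ZZ^n$ with
\[
\dist{h\cdot f(x)}\le\lambda/Q,\qquad 0<|h|\ll\lambda/\delta.
\]
If $|h\cdot f'(x)|\le Q^{-\eta}/\delta$, then \eqref{eq:polar} and \eqref{eq:geometry} give $\lambda_N(x;Q,Q^\eta\delta,\delta)\gg1$. These $x$ again have measure $O(Q^{-\eta_1})$.

For the remaining $x$, fix $h$ and split $I$ into equal intervals of length $\asymp Q^{-2\eta}$. On each of them $h\cdot f'$ varies by $O(Q^{-2\eta}/\delta)$. Consider an interval containing a point where $|h\cdot f'|>Q^{-\eta}/\delta$. There $h\cdot f'$ is constant up to a factor of two, and the image under $h\cdot f$ has length $\gg Q^{1/n-3\eta}\ge1$. Hence $\dist{h\cdot f}\le\lambda/Q$ on a proportion $O(\lambda/Q)$ of that interval. There are $O((\lambda/\delta)^n)$ choices of $h$, so the total measure is $O(\lambda^N|I|)$.
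\end{proof}

Let $r_Q$ be the dyadic number with $\delta/Q\le r_Q<2\delta/Q$, so that $\nu r_Q\asymp1$. Let $E_Q(x)$ be the dyadic interval of length $r_Q$ containing $x$, and set
\[
A_Q(x)=\#\cA(E_Q(x)),\qquad S_Q(x)=\#\cS(E_Q(x)).
\]

\begin{proposition}\label{prop:cluster}
There is $\eta_2>0$ such that, for each $I$, all sufficiently large $Q$ and all $K\ge1$,
\[
\int_IA_Q\,\ind_{\{A_Q>K\}}\ll\frac{|I|}K+Q^{-\eta_2}.
\]
\end{proposition}

\begin{proof}
Differences of vectors in $\cA$ are integer vectors. Hence \eqref{eq:contain} and \eqref{eq:geometry} give $A_Q(x)\ll M(x)$. By Lemma~\ref{lem:tail} and a dyadic decomposition, the range $K<A_Q\le Q^{\eta_1/2}$ contributes $O(|I|/K+Q^{-\eta_1/2})$.

For larger values, apply Proposition~\ref{prop:upper} with $Y\asymp Q^{\eta_1/4}$. By its second assertion, $A_Q>Q^{\eta_1/2}$ is possible only on irregular intervals. By its third assertion, the integral of $A_Q$ over these intervals is $O(r_Q\nu Y^{-\omega})=O(Q^{-\omega\eta_1/4})$.
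\end{proof}

\section{Proofs of the metric theorems}

We use the following form of the Lebesgue density theorem. If $W\subset I_0$ is measurable and $|W\cap I|\gg|I|$ uniformly for all dyadic $I\subset I_0$, then $W$ has full measure in $I_0$.

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Take $\kappa=1/2$ and $\tau=1/n$, fix $c$, and write $Q_j=2^j$. Proposition~\ref{prop:lower}, together with Proposition~\ref{prop:upper} at $r=\rho$, gives
\[
\int_IS_{Q_j}=r_{Q_j}\#\cS(I)\asymp\frac{|I|}{\sqrt j}
\]
for large $j$. For a large constant $K$, define
\[
F_j=\frac{S_{Q_j}}{\sqrt j}\,\ind_{\{A_{Q_j}\le K\sqrt j\}}.
\]
By Proposition~\ref{prop:cluster}, the truncation removes $O(|I|/(K\sqrt j)+2^{-\eta_2j})$ from the integral of $S_{Q_j}$. We can therefore fix $K$, independently of $I$, so that
\begin{equation}\label{eq:first}
0\le F_j\le K,\qquad \int_IF_j\asymp\frac{|I|}j\qquad(j\ge j_0(I)).
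\end{equation}

Let $j_0(I)\le i\le j$. From \eqref{eq:first} we have
\begin{equation}\label{eq:near}
\int_IF_iF_j\ll\frac{|I|}j.
\end{equation}
When $j-i$ is large we can do better. Apply Proposition~\ref{prop:upper} at the scale $Q=Q_j$ with $r=\min\{r_{Q_i},\rho\}$. Then
\[
Y\asymp\min\{2^{(1+1/n)(j-i)},2^{\sigma j}\}\ge2^{(j-i)/2}.
\]
The function $F_i$ is constant on each dyadic interval $E$ of length $r$. If $E$ is regular, then
\[
\int_EF_j\le\frac{r_{Q_j}\#\cS(E)}{\sqrt j}\ll\frac{|E|}{\sqrt{j(j-i)}}.
\]
On the irregular intervals we use $F_iF_j\le K^2$. It follows that
\begin{equation}\label{eq:far}
\int_IF_iF_j\ll\frac{|I|}{i\sqrt{j(j-i)}}+2^{-\omega(j-i)/2}.
\end{equation}

Choose $C$ so that the last term is at most $j^{-3}$ whenever $j-i\ge C\log j$. Use \eqref{eq:far} for these $i$ and \eqref{eq:near} for the remaining $O(\log j)$ values. Since $\sum_{i<j}i^{-1}(j-i)^{-1/2}\ll j^{-1/2}\log j$, we obtain
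\[
\sum_{j_0(I)\le i\le j}\int_IF_iF_j\ll|I|\frac{\log j}j+\frac1{j^2}.
\]
Fix $j_1\ge j_0(I)$ and put $F=\sum_{j_1\le j\le H}F_j$. For sufficiently large $H$,
\[
\int_IF\gg|I|\log H,\qquad \int_IF^2\ll|I|(\log H)^2.
\]
The Cauchy--Schwarz inequality gives
\[
\Bigl|I\cap\bigcup_{j\ge j_1}\{F_j>0\}\Bigr|\gg|I|,
\]
uniformly in $I$ and $j_1$. Let $j_1\to\infty$ and apply the density theorem. We find that almost every $x\in I_0$ has $F_j(x)>0$ for infinitely many $j$.

Whenever $F_j(x)>0$, inequality \eqref{eq:approx} supplies $q\in\BB\cap(Q_j,2Q_j]$ with
\[
\dist{qf(x)-\theta}\le3C_0\delta\le6C_0c\,q^{-1/n}.
\]
Since $C_0$ does not depend on $c$, the theorem follows on taking $c=1,\frac12,\frac13,\dots$.
\end{proof}

The other two theorems follow from a covering statement, which holds for both values of $\kappa$ and every admissible $\tau$.

\begin{lemma}\label{lem:cover}
Let $r(Q)$ be dyadic numbers such that $\delta/Q\le r(Q)\le\rho$ and $\nu r(Q)\ge Q^{\varepsilon_0}$ for large $Q$, where $\varepsilon_0>0$ is fixed. For almost every $x\in I_0$, there are infinitely many $Q$ for which some $v\in\cS$ satisfies $|x-\xi(v)|<r(Q)$.
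\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lower} and the third assertion of Proposition~\ref{prop:upper}, there are $\gg\nu|I|(\log Q)^{-\kappa}$ vectors in $\cS(I)$ whose centers lie in regular intervals of length $r(Q)$. Each regular interval accounts for $O(\nu r(Q)(\log Q)^{-\kappa})$ of them, with a constant depending on $\varepsilon_0$. The intervals that contain a center therefore cover a subset of $I$ of measure $\gg|I|$ for all large $Q$. The limsup of these sets satisfies the same bound, and the density theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Take $\kappa=1$, $c=1$ and $1/(2n-1)<\tau<1/n$. Choose $r(Q)$ with $\delta/Q\le r(Q)<2\delta/Q$, so that $\nu r(Q)\asymp Q^{1-n\tau}$. By Lemma~\ref{lem:cover} and \eqref{eq:approx}, almost every $x$ has $\dist{qf(x)-\theta}\ll q^{-\tau}$ for infinitely many $q\in\PP_3$. Let $\tau$ increase to $1/n$ along a sequence.
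\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Take $\kappa=1/2$ for $\BB$ and $\kappa=1$ for $\PP_3$. Put
\[
s_0=\frac{2-(n-1)\tau}{1+\tau}=\frac{n+1}{\tau+1}-(n-1).
\]
Then $1/2<s_0\le1$. Fix $s\in(1/2,s_0)$, and let $r(Q)$ be the largest dyadic number not exceeding $(\delta/Q)^s$. Since $\nu r(Q)\asymp Q^{(1+\tau)(s_0-s)}$, Lemma~\ref{lem:cover} applies. Thus the intervals of radius $(\delta/Q)^s$ about the centers of the vectors in $\cS$, taken over all $Q$, have a limsup set of full measure in $I_0$.

The mass transference principle \cite{BV06} states that, if $R_i\to0$ and $\limsup B(\xi_i,R_i^s)$ has full measure in an interval, where $0<s<1$, then $\limsup B(\xi_i,R_i)$ has infinite $s$-dimensional Hausdorff measure in that interval. We apply it with the radii $\delta/Q$. If $c$ is small enough, \eqref{eq:approx} shows that every $x\in I_0$ in the resulting set satisfies
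\[
\dist{qf(x)-\theta}\le2C_0\delta<q^{-\tau}
\]
for infinitely many $q\in\mathcal Q$. Letting $s$ increase to $s_0$ proves the theorem for curves, and Lemma~\ref{lem:reduction} gives the general case.
\end{proof}

\end{document}
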